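\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\operatorname{\mathbf{ht}}}
\newcommand{\csn}{\operatorname{\mathbf{csn}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\GWI}{\operatorname{GWI}}
\newcommand{\wto}{\overset{(d)}{\Longrightarrow}}

\title{The Gorin--Shkolnikov identity for random forests\\ and sums of independent uniform variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

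\begin{abstract}
Clancy showed that half the total height of a uniform rooted forest, minus its total number of cousins, is asymptotically normal with variance $\frac1{12}$. He deduced this from the Gorin--Shkolnikov identity for Brownian local times and its extension to reflected bridges. We give an elementary proof. Up to a shift and a small explicit error, the statistic is a sum of independent uniform random variables, and $\frac1{12}$ is their variance. The only inputs are Cayley's formula and the classical central limit theorem. We also give a short direct proof of Clancy's process level theorem for forests with immigration, without continuous state branching processes.
\end{abstract}

\section{Introduction}

Write $(e_t;t\in[0,1])$ for a normalized Brownian excursion and $(L^v;v\ge0)$ for the density of its occupation measure. In their study of the edge of $\beta$-ensembles, Gorin and Shkolnikov \cite{GS} discovered that
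\begin{equation}\label{eqn:gs}
\int_0^1 e_t\,dt-\frac12\int_0^\infty (L^v)^2\,dv\overset{d}{=}\mathscr N\Big(0,\frac1{12}\Big).
\end{equation}
Hariya \cite{Hariya} derived \eqref{eqn:gs} from Jeulin's time change of the local time. Gaudreau Lamarre and Shkolnikov \cite{GLS} extended it to a reflected Brownian bridge with local time $x$ at zero, for which the mean becomes $-x/4$, and raised the question of a combinatorial interpretation. Clancy \cite{Clancy} supplied one in the form of two limit theorems for random forests. Recently Tang \cite{Tang} obtained both Brownian identities in a few lines from Pitman's stochastic differential equation for the local time \cite{Pitman}.

Clancy proves each of his two theorems by passing to a continuous limit of the whole height profile and then using an identity for that limit. In this article we prove both without taking a limit of the profile.

\subsection{Random forest and branching process results}

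A rooted forest on $[n]=\{1,\dots,n\}$ is an acyclic graph with one marked vertex, the root, in each component. The height $\h(v)$ of a vertex is its distance to the root of its component. Its number of cousins $\csn(v)$ is the number of other vertices of the forest with the same height. The first result is Theorem 1 of \cite{Clancy}.

\begin{theorem}\label{thm:forest}
Let $\f^{(n)}$ be uniform among the rooted forests on $[n]$ having $k_n$ roots, where $2k_n/\sqrt n\to x\ge0$. As $n\to\infty$,
\[
\frac1{2n^{3/2}}\sum_{v\in\f^{(n)}}\h(v)-\frac1{n^{3/2}}\sum_{v\in\f^{(n)}}\csn(v)\wto\mathscr N\Big(-\frac x4,\frac1{12}\Big).
\]
\end{theorem}

We obtain it from the following coupling, which holds for every $n$ and appears to be new.

\begin{proposition}\label{prop:coupling}
Let $1\le k\le n$, and let $G=\frac12\sum_v\h(v)-\sum_v\csn(v)$ for a uniform rooted forest on $[n]$ with $k$ roots. Then $G$ can be coupled with independent variables $U_1,\dots,U_{n-k}$, uniform on $(0,n]$, so that
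\[
\E\bigg|G+\frac{nk}2+\sum_{i=1}^{n-k}\Big(U_i-\frac n2\Big)\bigg|\le\frac n2(k^2+4n)^{1/4}+\frac{k^2}2+2n .
\]
\end{proposition}

The idea is to produce the level sizes of the forest by sweeping through the points $U_i$ from right to left. Each sweep covers a window whose length is the size of the previous level, and also removes one extra point regardless of its position. When the positions of all the points are added up, the windows account for the cousins and the extra points account for half the total height.

The second result concerns infinite forests. Given laws $\mu,\nu$ on $\{0,1,\dots\}$ and an integer $k\ge0$, a $\GWI_k(\mu,\nu)$ forest describes a population with $k$ individuals in generation $0$. Each individual has a $\mu$-distributed number of children, and each later generation receives a $\nu$-distributed number of immigrants, all independently. The height of an individual is its generation; see Section \ref{sec:gwi}. List the individuals in breadth-first order as $w_0,w_1,\dots$, and put
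\[
J_p=\sum_{j<p}\h(w_j),\qquad K_p=\sum_{j<p}\csn(w_j).
\]
We write $[t]$ for the integer part of a real number $t$.

\begin{assumption}\label{ass}
There are integers $\gamma_n\to\infty$, a real-valued L\'evy process $X$ and a constant $\delta>0$ such that, for i.i.d.\ variables $\chi^n_j$ of law $\mu_n$ and i.i.d.\ variables $\eta^n_h$ of law $\nu_n$,
\[
\frac1n\sum_{j=0}^{n\gamma_n-1}(\chi^n_j-1)\wto X_1,\qquad \frac1n\sum_{h=1}^{\gamma_n}\eta^n_h\overset{p}{\longrightarrow}\delta .
\]
\end{assumption}

\begin{theorem}\label{thm:gwi}
Under Assumption \ref{ass}, let $x\ge0$ and let $J^n,K^n$ be the above processes for a $\GWI_{[nx]}(\mu_n,\nu_n)$ forest. Then, in the Skorokhod space $\D(\R_+,\R)$,
\[
\Big(\frac{\delta}{n\gamma_n^2}J^n_{[n\gamma_nt]}-\frac1{n^2\gamma_n}K^n_{[n\gamma_nt]};t\ge0\Big)\wto\Big(-xt-\int_0^tX_u\,du;t\ge0\Big).
\]
\end{theorem}

This is Theorem 2 of \cite{Clancy}, except that we do not need the branching mechanism of $X$ to be conservative.

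\begin{remark}
The condition $\gamma_n\to\infty$ is not displayed in the corresponding assumption of \cite{Clancy}, but the proof there invokes it as part of that assumption. It cannot be omitted. If $\gamma_n=1$, $\chi^n_j\equiv2$, $\eta^n_h\equiv n$ and $x=\delta=1$, then $X_t=t$. At $t=1$ the left side in Theorem \ref{thm:gwi} then tends to $-1$, while the right side is $-\frac32$.
\end{remark}

\subsection{Comparison with the stochastic calculus approach}

The shortest earlier route to Theorem \ref{thm:forest} that we know has three steps. First, the rescaled height profile converges to a Brownian local time \cite{DG,Pitman}. Second, this local time solves Pitman's equation \cite{Pitman}. Third, It\^o's formula shows that the limiting functional is Gaussian, most quickly as in \cite{Tang}. Our proof uses none of these steps. From \cite{Pitman} we keep only the binomial transition rule of the discrete profile, and we include its short proof. Our identity \eqref{eqn:mean} is a discrete relative of Tang's computation; see Remark \ref{rem:tang}. Independent uniform points have been used before to study the breadth-first search of a labeled tree, notably by Chassaing and Marckert \cite{CM} through parking functions. Our construction differs from theirs in that the extra points make any conditioning or cyclic shift of the sample unnecessary.

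The proof of Theorem \ref{thm:gwi} in \cite{Clancy} uses convergence to a continuous state branching process with immigration \cite{Duquesne}, the Lamperti representation of that process \cite{CPU}, and a time change which undoes the representation. We start from the same discrete Lamperti equation of \cite{CPU}, but read it vertex by vertex, so that no time change is needed.

We do not treat the further results of \cite{Clancy} on height processes and stochastic differential equations.

\subsection{Overview of the paper}

Section \ref{sec:prelim} describes the level sizes in the two models and states the facts about random walks that we quote. Section \ref{sec:sums} contains the construction from uniform points and a moment bound. In Section \ref{sec:weak} we prove Proposition \ref{prop:coupling} and the two theorems. Theorem \ref{thm:gwi} depends only on Sections \ref{sec:gwi} and \ref{sec:walks}.

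\section{Preliminaries}\label{sec:prelim}

\subsection{The height profile of a uniform forest}

Take a uniform rooted forest on $[n]$ with $k$ roots. Let $Z_h$ be the number of vertices at height $h$, and let $R_h=\sum_{i\ge h}Z_i$. Thus $Z_0=k$, $R_0=n$ and $R_{h+1}=R_h-Z_h$. Put
\[
J=\sum_{h\ge0}R_{h+1},\qquad Q=\sum_{h\ge0}Z_h^2,\qquad P=\sum_{h\ge0}Z_hZ_{h+1}.
\]
Then $\sum_v\h(v)=J$ and $\sum_v\csn(v)=Q-n$, so
\begin{equation}\label{eqn:G}
G=\tfrac12J-Q+n .
\end{equation}

We use Cayley's formula: there are $zr^{r-z-1}$ forests on $r$ labeled vertices with a prescribed set of $z\ge1$ roots (see e.g.\ \cite{Takacs}).

\begin{lemma}[Pitman \cite{Pitman}]\label{lem:bin}
Given $Z_0,\dots,Z_h$ with $Z_h=z$ and $R_{h+1}=m\ge1$, the variable $Z_{h+1}-1$ has law $\Bin\big(m-1,\frac z{z+m}\big)$.
\end{lemma}

\begin{proof}
Condition on the labeled forest up to height $h$. The vertices of height at least $h$ then span a uniform forest on $z+m$ given vertices with $z$ given roots. To build such a forest in which the roots have $j$ children in total, we choose these children, their parents, and a forest on the $m$ non-roots rooted at the children. Hence $Z_{h+1}=j$ has probability
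\[
\frac{\binom mj z^j\cdot jm^{m-j-1}}{z(z+m)^{m-1}}=\binom{m-1}{j-1}\Big(\frac z{z+m}\Big)^{j-1}\Big(\frac m{z+m}\Big)^{m-j},\qquad 1\le j\le m.\qedhere
\]
\end{proof}

\subsection{Forests with immigration}\label{sec:gwi}

In a $\GWI_k(\mu,\nu)$ forest, let $\chi_j$ be the number of children of $w_j$ and $\eta_h$ the number of immigrants in generation $h\ge1$. These are independent i.i.d.\ sequences with laws $\mu$ and $\nu$. In \cite{Clancy} the immigrants are attached to an infinite line of auxiliary ``mutant'' vertices, which makes the generation of an individual equal to its distance from a root. As there, the auxiliary vertices are neither listed nor counted. If $\nu$ is not concentrated at $0$, there are almost surely infinitely many individuals.

Again let $Z_h$ be the size of generation $h$, and let $C_h=Z_0+\dots+Z_h$, with $C_{-1}=0$. Generation $h$ consists of the $w_j$ with $C_{h-1}\le j<C_h$, and each of these has $Z_h-1$ cousins. Put
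\[
S_m=\sum_{j<m}(\chi_j-1),\qquad Y_h=\sum_{i=1}^h\eta_i .
\]
Counting children and immigrants gives $Z_{h+1}-Z_h=S_{C_h}-S_{C_{h-1}}+\eta_{h+1}$. Summing, we get the discrete Lamperti equation of \cite{CPU}:
\begin{equation}\label{eqn:lamperti}
Z_h=k+S_{C_{h-1}}+Y_h,\qquad h\ge0 .
\end{equation}

\subsection{Random walks and L\'evy processes}\label{sec:walks}

We quote Skorokhod's extension of Donsker's theorem \cite[Theorem 16.14]{Kallenberg}. If $\Sigma^n$ are random walks with i.i.d.\ steps, $m_n\to\infty$ are integers, and $\Sigma^n_{m_n}\wto X_1$ for a L\'evy process $X$, then $(\Sigma^n_{[m_nt]};t\ge0)\wto X$ in $\D(\R_+,\R)$.

We also use Skorokhod's representation theorem and three basic properties of a convergent sequence $f_n\to f$ in $\D(\R_+,\R)$. The $f_n$ are uniformly bounded on each compact interval. If $u_n\to u$ and $f$ is continuous at $u$, then $f_n(u_n)\to f(u)$. If $f$ is continuous, the convergence is locally uniform.

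\section{Summation Relationships for Uniform Forests}\label{sec:sums}

Throughout this section $1\le k\le n$ are fixed.

\subsection{The profile from independent uniform points}

Let $U_1,\dots,U_{n-k}$ be independent and uniform on $(0,n]$. We remove these points in rounds $h=0,1,\dots$, and so define new sequences $(Z_h)$ and $(R_h)$. Lemma \ref{lem:box} will justify the reuse of these letters. Start from $Z_0=k$, $R_0=n$ and $R_1=n-k$.

\begin{quote}
\emph{Round $h$.} There are $R_{h+1}$ points left, all in $(0,R_h]$. Call the one with the smallest index the \emph{leader}. Remove the leader, wherever it lies, and all other remaining points in the window $(R_{h+1},R_h]$. Let $Z_{h+1}$ be the number of points removed, and set $R_{h+2}=R_{h+1}-Z_{h+1}$.
\end{quote}

We stop when no points are left, say after $H$ rounds, and put $Z_h=R_h=0$ for $h>H$. Let $\G_h$ be the $\sigma$-field recording which \emph{indices} are removed in each round before round $h$, and let $\G$ record this for all rounds.

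\begin{lemma}\label{lem:box}
The sequence $(Z_h)$ has the law of the height profile of a uniform rooted forest on $[n]$ with $k$ roots. Given $\G$, the points are independent, the leader of round $h$ is uniform on $(0,R_h]$, and the other points removed in round $h$ are uniform on $(R_{h+1},R_h]$.
\end{lemma}

\begin{proof}
A possible record of the first $h$ rounds occurs exactly when the leader of each round $i<h$ lies in $(0,R_i]$, the other points removed in round $i$ lie in $(R_{i+1},R_i]$, and the points not yet removed lie in $(0,R_h]$. This event is a product of intervals. So, given the record, the points are independent and uniform on these intervals. Applied to a complete record, this is the second claim. It also shows that, given $\G_h$ with $R_{h+1}\ge1$, each of the $R_{h+1}-1$ remaining points other than the leader falls in the window independently with probability $Z_h/R_h$. This is the transition rule of Lemma \ref{lem:bin}.
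\end{proof}

Define $J$, $Q$, $P$ and $G$ from this copy of the profile, and let $W=\sum_{i=1}^{n-k}(U_i-\frac n2)$.

\begin{lemma}\label{lem:cond}
We have
\begin{align}
\E[W\mid\G]&=\tfrac12(P+Q-J-nk),\label{eqn:mean}\\
\Var(W\mid\G)&\le\tfrac n{12}(J+P).\label{eqn:var}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:box}, a point removed in round $h$ has conditional mean $\frac12(R_h+R_{h+1})$, except for the leader, whose conditional mean is smaller by $\frac12R_{h+1}$. Therefore
\[
2\,\E\Big[\sum_iU_i\,\Big|\,\G\Big]=\sum_{h\ge0}Z_{h+1}(R_h+R_{h+1})-J .
\]
Since $R_h+R_{h+1}=(R_{h+1}+R_{h+2})+Z_h+Z_{h+1}$, we have
\[
Z_{h+1}(R_h+R_{h+1})=(R_{h+1}^2-R_{h+2}^2)+Z_hZ_{h+1}+Z_{h+1}^2 ,
\]
and these terms sum to $(n-k)^2+P+Q-k^2$. Subtracting $n(n-k)$ gives \eqref{eqn:mean}.

A uniform variable on an interval of length $\ell\le n$ has variance $\ell^2/12\le n\ell/12$. The intervals of the points removed in round $h$ have total length $R_h+(Z_{h+1}-1)Z_h=R_{h+1}+Z_hZ_{h+1}$. Summing over the rounds gives \eqref{eqn:var}, by conditional independence.
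\end{proof}

\subsection{A moment bound}

\begin{lemma}\label{lem:moments}
We have $P\le Q$, $\ \E[Q-P]\le k^2+2n$ and $\E Q\le n\sqrt{k^2+4n}$.
\end{lemma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. Let $M_h=\E[Z_{h+1}\mid\G_h]$. When $Z_h\ge1$, the binomial rule gives
\[
M_h=(Z_h+1)\Big(1-\frac{Z_h}{R_h}\Big)\le(Z_h+1)\Big(1-\frac{Z_h}n\Big),\qquad\Var(Z_{h+1}\mid\G_h)\le Z_h ,
\]
and these also hold if $R_{h+1}=0$. Using $M_h^2\le(Z_h+1)M_h$ and $Z_h^2\le(Z_h+1)^2\le Z_h^2+3Z_h$, we obtain
\[
\E[Z_{h+1}^2\mid\G_h]\ \le\ Z_h+(Z_h+1)M_h\ \le\ Z_h^2+4Z_h-\frac{Z_h^3}n .
\]
When $Z_h=0$ all three expressions vanish. Take expectations and sum over $h\ge0$:
\[
\E Q-k^2\ \le\ \E P+2n-k\ \le\ \E Q+4n-\frac1n\,\E\sum_hZ_h^3 .
\]
The first inequality gives the second claim. Comparing the two ends gives $\E\sum_hZ_h^3\le n(k^2+4n)$. The third claim follows, because $Q^2\le n\sum_hZ_h^3$ by Cauchy--Schwarz.
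\end{proof}

\begin{remark}\label{rem:tang}
Twice the right side of \eqref{eqn:mean} equals the sum of the martingale differences $R_h(Z_{h+1}-M_h)$. This is the discrete form of the stochastic integral that Tang \cite{Tang} finds by applying It\^o's formula to the product of the local time at a level and the time spent above that level. We do not use this observation.
\end{remark}

\section{Weak Convergence}\label{sec:weak}

\subsection{Proofs of Proposition \ref{prop:coupling} and Theorem \ref{thm:forest}}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
By \eqref{eqn:G} and \eqref{eqn:mean},
\[
G+\frac{nk}2+W=\big(W-\E[W\mid\G]\big)+n-\frac{Q-P}2 .
\]
By Lemma \ref{lem:moments}, $\E|n-\frac12(Q-P)|\le\frac12k^2+2n$. Since $\E W=0$, equation \eqref{eqn:mean} gives $\E J\le\E P+\E Q\le2\E Q$. Hence \eqref{eqn:var} and Lemma \ref{lem:moments} yield
\[
\E\big(W-\E[W\mid\G]\big)^2\le\frac n4\,\E Q\le\frac{n^2}4\sqrt{k^2+4n}.
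\]
Taking the square root and adding the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
For $k=k_n=O(\sqrt n)$, the bound in Proposition \ref{prop:coupling} is $O(n^{5/4})$. So
\[
\frac G{n^{3/2}}=-\frac{k_n}{2\sqrt n}-\frac1{\sqrt n}\sum_{i=1}^{n-k_n}\Big(\frac{U_i}n-\frac12\Big)+\varepsilon_n,\qquad\E|\varepsilon_n|=O(n^{-1/4}).
\]
The first term tends to $-x/4$. The variables $U_i/n$ are independent and uniform on $(0,1]$, so the second term converges in law to $\mathscr N(0,\frac1{12})$ by the central limit theorem.
\end{proof}

The same argument shows that $n^{-3/2}(G+\frac12nk_n)\wto\mathscr N(0,\frac1{12})$ whenever $k_n=o(n^{3/4})$.

\subsection{Proof of Theorem \ref{thm:gwi}}

\begin{proof}
Write $N=n\gamma_n$, and use the notation of Section \ref{sec:gwi} for the $n$th forest. Put $X^n(t)=S_{[Nt]}/n$ and $Y^n(t)=Y_{[\gamma_nt]}/n$. By Section \ref{sec:walks}, $X^n$ converges in law to $X$, and $Y^n$ converges in law to the deterministic path $t\mapsto\delta t$. The convergence is therefore joint. The forest is a function of $(X^n,Y^n)$, so by Skorokhod's representation we may assume that the convergence is almost sure. Fix an outcome for which it holds, and fix $T>0$. Constants below may depend on both, and $n$ is large.

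We first bound heights. Choose $A$ such that $|S_m|\le An$ for all $m\le NT$ and all $n$, and let $B=(A+2)/\delta$. Then $Y_{[B\gamma_n]}\ge(A+1)n$ for large $n$. Let $j\le NT$ and $h=\h(w_j)$. Every generation $i$ with $[B\gamma_n]\le i<h$ precedes $w_j$, so \eqref{eqn:lamperti} gives $Z_i\ge Y_i-An\ge n$. Hence $n(h-[B\gamma_n])\le j\le n\gamma_nT$, which implies
\begin{equation}\label{eqn:height}
h\le(B+T)\gamma_n .
\end{equation}
Now \eqref{eqn:lamperti} and \eqref{eqn:height} give $Z_h=O(n)$, uniformly in $j\le NT$. As $\gamma_n\to\infty$, it follows that
\begin{equation}\label{eqn:lag}
0\le j-C_{h-1}<Z_h=o(N).
\end{equation}

For $u\in[0,T]$, take $j=[Nu]$ and $h=\h(w_j)$. By \eqref{eqn:lamperti},
\[
F_n(u):=\frac{\csn(w_j)}n-\frac{\delta\,\h(w_j)}{\gamma_n}=\frac{[nx]-1}n+X^n\Big(\frac{C_{h-1}}N\Big)+\Big(Y^n\Big(\frac h{\gamma_n}\Big)-\frac{\delta h}{\gamma_n}\Big).
\]
The last term tends to $0$ uniformly in $u$, by \eqref{eqn:height}. The middle term is bounded by $A$. By \eqref{eqn:lag} it tends to $X_u$ whenever $X$ is continuous at $u$, hence for all but countably many $u$. Bounded convergence gives $\int_0^T|F_n(u)-x-X_u|\,du\to0$. Therefore, uniformly in $t\le T$,
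\[
\frac{\delta}{n\gamma_n^2}J^n_{[Nt]}-\frac1{n^2\gamma_n}K^n_{[Nt]}=-\int_0^{[Nt]/N}F_n(u)\,du\longrightarrow-xt-\int_0^tX_u\,du .
\]
Since $T$ is arbitrary, the convergence is almost surely locally uniform, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPU} M.~E. Caballero, J.~L. P\'erez Garmendia and G. Uribe Bravo. A Lamperti-type representation of continuous-state branching processes with immigration. \emph{Ann. Probab.} 41 (2013), 1585--1627.

\bibitem{CM} P. Chassaing and J.-F. Marckert. Parking functions, empirical processes, and the width of rooted labeled trees. \emph{Electron. J. Combin.} 8 (2001), R14.

\bibitem{Clancy} D. Clancy, Jr. The Gorin--Shkolnikov identity and its random tree generalization. \emph{J. Theoret. Probab.} 34 (2021). arXiv:1910.08672.

\bibitem{DG} M. Drmota and B. Gittenberger. On the profile of random trees. \emph{Random Structures Algorithms} 10 (1997), 421--451.

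\bibitem{Duquesne} T. Duquesne. Continuum random trees and branching processes with immigration. \emph{Stochastic Process. Appl.} 119 (2009), 99--129.

\bibitem{GLS} P.~Y. Gaudreau Lamarre and M. Shkolnikov. Edge of spiked beta ensembles, stochastic Airy semigroups and reflected Brownian motions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1402--1438.

\bibitem{GS} V. Gorin and M. Shkolnikov. Stochastic Airy semigroup through tridiagonal matrices. \emph{Ann. Probab.} 46 (2018), 2287--2344.

\bibitem{Hariya} Y. Hariya. A pathwise interpretation of the Gorin--Shkolnikov identity. \emph{Electron. Commun. Probab.} 21 (2016). arXiv:1603.04537.

\bibitem{Kallenberg} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Pitman} J. Pitman. The SDE solved by local times of a Brownian excursion or bridge derived from the height profile of a random tree or forest. \emph{Ann. Probab.} 27 (1999), 261--283.

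\bibitem{Takacs} L. Tak\'acs. On Cayley's formula for counting forests. \emph{J. Combin. Theory Ser. A} 53 (1990), 321--323.

\bibitem{Tang} W. Tang. From Pitman's local times representation to the Gorin--Shkolnikov identity and beyond. arXiv:2606.10336 (2026).

\end{thebibliography}

\end{document}
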